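\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cc}{\mathbf C^\infty}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\Err}{\mathsf{Err}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Large deviations for the minimal scale]{Large deviations for the minimal scale of elliptic regularity on percolation clusters}
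\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic functions on the infinite cluster of supercritical percolation satisfy the regularity estimates of Euclidean space above a random minimal scale. Armstrong and Dario \cite{AD} proved that this scale has a stretched exponential tail with some small exponent, and left the optimal exponent open.

We show that the optimal exponent is $1$, in every dimension $d\ge2$ and for every $p\in(p_c,1)$. It is attained for the Lipschitz and higher-order regularity estimates in all dimensions. For the polynomial approximation of entire solutions at an algebraic rate, it is attained exactly when $d\ge3$. The homogenization error of bounded harmonic functions behaves differently: its optimal exponent is the surface exponent $d-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

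A bounded harmonic function on a Euclidean ball is smooth in the interior, and it is approximated to any order by its Taylor polynomials. For equations with random coefficients such statements fail at small scales, but homogenization restores them above a random \emph{minimal scale}. Large-scale regularity of this kind underlies the quantitative theory of homogenization \cite{AKM,AS,GNO}, and the tail of the minimal scale enters the estimates derived from it.

For uniformly elliptic coefficients with finite range of dependence, the tail is understood. Armstrong and Smart \cite{AS} bounded it by $e^{-r^s}$ for every $s<d$, and no $s>d$ is possible. The basic example without uniform ellipticity is the infinite cluster of supercritical percolation, where the regularity theory is due to Armstrong and Dario \cite{AD}. Their tail bound holds for an unspecified small $s>0$. In the comments following their main theorems, they predict that the optimal exponent depends only on $d$, and they regard its value as inaccessible without a much finer understanding of the cluster, especially for $d>2$ and $p$ near $p_c$. To our knowledge the question has remained open.

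In this paper we determine the exponent. Large deviations in supercritical percolation are typically of surface order, which suggests the answer $d-1$. We show that $d-1$ is correct for the homogenization of bounded harmonic functions, but that the exponent of the minimal scale is $1$ in all dimensions.

Our approach comes from the work of Hirsch and Nam \cite{HN} on the isoperimetric constant of planar percolation. They force a deviation by planting a barrier of closed edges which cuts out thin regions. They then match its cost by making density and connectivity estimates uniform over all competitors, with an exceptional probability that is exponential in the length of such a barrier. We apply this scheme with level sets of harmonic functions as the competitors. Two barriers are relevant here, a wall and the insulation of a single path, and they produce the two exponents.

Section \ref{sec:res} contains the statements. Sections \ref{sec:perc} and \ref{sec:harm} develop the estimates on the cluster and on its harmonic functions. The homogenization error is treated in Section \ref{sec:hom} and the minimal scale in Section \ref{sec:scale}. Two auxiliary random walk estimates are proved in Section \ref{sec:app}.

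\section{Main results}\label{sec:res}

We use the model of \cite{AD}. Fix $d\ge2$ and $\lambda\in(0,1]$, and give the edges of $\Z^d$ i.i.d.\ conductances $a(e)\in\{0\}\cup[\lambda,1]$. An edge is \emph{open} if $a(e)>0$. We assume that $p:=\P(a(e)>0)\in(p_c,1)$. The case $\lambda=1$ is Bernoulli bond percolation. Let $\cc$ be the infinite cluster, $o$ the origin, and $\theta:=\P(o\in\cc)$.

Put $B(x,r):=\{y\in\Z^d:|y-x|_\infty\le r\}$ and $B(r):=B(o,r)$. A function $u$ on $\cc\cap B(x,r)$ is \emph{harmonic in $B(x,r)$} if
\[
\sum_{y'\sim y}a(\{y,y'\})\,(u(y')-u(y))=0\qquad\text{for all }y\in\cc\cap B(x,r-1).
\]
Let $\E(u;B)$ be the sum of $(u(y)-u(y'))^2$ over the open edges $\{y,y'\}\subseteq\cc\cap B$, and set
\[
\|u\|_r^2:=r^{-d}\sum_{x\in\cc\cap B(r)}u(x)^2,\qquad \|\nabla u\|_r^2:=r^{-d}\,\E(u;B(r)).
\]
Let $\A_k$ be the space of functions that are harmonic on all of $\cc$ and satisfy $\|u\|_r=o(r^{k+1})$. Let $\Ab_k$ be the space of harmonic polynomials on $\R^d$ of degree at most $k$. For a polynomial $P$, write $|P|_r:=\sup_{[-r,r]^d}|P|$.

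We consider three properties of a finite random variable $\X\ge1$. They are required to hold almost surely, with deterministic constants $\delta>0$, $C_k$ and $C$.
\begin{itemize}
\item[(R1)] For each $k\ge0$ there is a linear bijection $T:\Ab_k\to\A_k$ such that
\[
\|TP-P\|_r\le C_k\,r^{-\delta}|P|_r\qquad\text{for all }P\in\Ab_k,\ r\ge\X.
\]
\item[(R2)] For each $k\ge0$, $R\ge\X$ and $u$ harmonic in $B(R)$, there is $\psi\in\A_k$ such that
\[
\|u-\psi\|_r\le C_k\,(r/R)^{k+1}\|u\|_R\qquad\text{for all }r\in[\X,R].
\]
\item[(R3)] For all $R\ge r\ge\X$ and $u$ harmonic in $B(R)$, we have $\|\nabla u\|_r\le C\|\nabla u\|_R$.
\end{itemize}
Property (R1) contains parts (i) and (ii) of \cite[Theorem 2]{AD}, (R2) is part (iii), and (R3) is the Lipschitz estimate deduced there. We use cubes instead of Euclidean balls, which affects only the constants.

\begin{maintheorem}\label{thm:main}
The following hold.

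1. There is $\X$ satisfying \textup{(R2)} and \textup{(R3)} such that
\[
\limsup_{r\to\infty}\frac1r\log\P(\X>r)<0.
\]
If $d\ge3$, it also satisfies \textup{(R1)} for some $\delta=\delta(d)>0$.

2. If $d=2$, then for every $s\in(0,1)$ there are $\delta>0$ and $\X$ satisfying \textup{(R1)--(R3)} such that
\[
\limsup_{r\to\infty}\frac1{r^s}\log\P(\X>r)<0.
\]

3. Every $\X$ that satisfies \textup{(R3)}, or \textup{(R2)} for $k=0$, obeys
\[
\liminf_{r\to\infty}\frac1r\log\P(\X>r)>-\infty.
\]

4. If $d=2$, then every $\X$ that satisfies \textup{(R1)} for $k=1$ and some $\delta\in(0,1)$ obeys
\[
\liminf_{r\to\infty}\frac1{r^{1-\delta/2}}\log\P(\X>r)>-\infty.
\]
\end{maintheorem}

Thus \cite[Theorem 2]{AD} holds with a tail $e^{-cr^s}$ if and only if $s\le1$ when $d\ge3$, and if and only if $s<1$ when $d=2$.

Our second result concerns the homogenization error. For an integer $r$, define
\[
\Err(r):=\sup_u\inf_h\|u-h\|_r .
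\]
Here $u$ ranges over functions harmonic in $B(8r)$ with $|u|\le1$, and $h$ ranges over classical harmonic functions on $(-2r,2r)^d$ with $|h|\le1$.

\begin{maintheorem}\label{thm:hom}
For every $s\in(0,d-1)$ there is $\delta>0$ such that
\begin{equation}\label{homup}
\limsup_{r\to\infty}\frac1{r^s}\log\P(\Err(r)>r^{-\delta})<0.
\end{equation}
On the other hand, there is $c>0$ such that
\begin{equation}\label{homlow}
\liminf_{r\to\infty}\frac1{r^{d-1}}\log\P(\Err(r)>c)>-\infty.
\end{equation}
\end{maintheorem}

\begin{remark}[The two exponents]
An open path insulated from its surroundings carries a harmonic function of its own. A bounded function supported on the path is negligible in $\Err(r)$. The regularity estimates, however, are invariant under multiplication of $u$ by a constant, so they detect it. Insulating a path costs $e^{-\Theta(r)}$ in every dimension.
\end{remark}

\begin{remark}[Pointwise bounds]
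The scale we construct also gives (R2) with $\max_{\cc\cap B(r)}|u-\psi|$ on the left-hand side, for $\X\le r\le R/8$. This follows by applying Proposition \ref{prop:osc} to $u-\psi$.
\end{remark}

\subsection{Related works}

\subsubsection{Harmonic functions on the cluster}
Barlow \cite{Bar} proved Gaussian heat kernel bounds and a Harnack inequality above random scales. The equality $\dim\A_1=d+1$ is due to Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}, and \cite{AD} extends it to all degrees. Dario \cite{Dar} obtained optimal spatial bounds on the correctors, and Dario and Gu \cite{DG} proved a quantitative local limit theorem. The tail bounds in \cite{AD,Bar,Dar,DG} are stretched exponential, without an optimal exponent. We use two of these results: the dimension of $\A_k$ and the local limit theorem. The size of the exponent in the latter plays no role.

\subsubsection{Isoperimetry and large deviations}
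Isoperimetric inequalities for the cluster were developed in \cite{Bar,BM,MR,Pete}. The contour argument in the first step of Proposition \ref{prop:spheres} is theirs. The difference between the upper and lower tails of the cluster density goes back to \cite{DS,Pis}, and a version uniform over regions is a main tool of \cite{HN}. Garet and Marchand \cite{GM} used an insulated segment to bound the upper tail of the chemical distance from below.

\subsection{Further directions}
Theorem 1 of \cite{AD} is an error estimate for the Dirichlet problem in terms of an $L^q$ norm of the gradient, with $q>2$. We do not determine the exponent in that formulation, since Theorem \ref{thm:hom} is an interior statement. We also do not track the dependence of the constants on $p$. For recent work on the diffusivity near $p_c$ in high dimensions, see \cite{GHL}.

\subsection{Idea of proof}

\subsubsection{Lower bounds}
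We plant a barrier and write down a harmonic function that violates the estimate. A wall gives \eqref{homlow}. An insulated segment gives part 3 of Theorem \ref{thm:main}, and a room with a single door gives part 4.

\subsubsection{Upper bound on the oscillation}
Events of probability $e^{-cr}$ can create traps of macroscopic size, so we cannot use a Poincar\'e inequality for arbitrary functions. Harmonic functions are better behaved, because their level sets reach the boundary of the box. Moreover, the traps affect only a small proportion of the concentric spheres, except with probability $e^{-cr}$. We apply De Giorgi's method \cite{DeG} at the remaining spheres and cross the others by the maximum principle. A selection of good spheres appears in a different form in \cite{BS}.

\subsubsection{Upper bound on the homogenization error}
We use the local limit theorem only in boxes of side $L$, a small power of $r$. A box where the oscillation bound fails contributes an error of order $L^{d-1}$ to the weak form of the Laplace equation, and has probability at most $Ce^{-cL}$. The other bad boxes matter only through their volume. Independence then gives Theorem \ref{thm:hom}.

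\subsubsection{Upper bound on the minimal scale}
The two estimates are combined in an excess decay iteration. This step is deterministic and follows the method of \cite{AD,AKM,AS,AL}.

\subsection{Notations}
The constants $c,C>0$ may change from line to line. They depend on $d$, on the law of $a(e)$, and on fixed parameters such as $k$. Diameters refer to $|\cdot|_\infty$, and the \emph{sphere of radius $j$} is $\partial B(j):=\{x:|x|_\infty=j\}$. A \emph{cluster of a set} is a connected component of the open subgraph induced on it. For $A\subseteq\Z^d$ other than a box, $\partial A$ denotes the set of open edges with exactly one endpoint in $A$. A set is \emph{$*$-connected} if it is connected for the adjacency $|x-y|_\infty=1$. Finally,
\[
W_m:=\{x: x\text{ is joined to }\partial B(x,m)\text{ by an open path}\}\supseteq\cc.
\]

\section{Properties of supercritical percolation}\label{sec:perc}

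\subsection{Known estimates}
Let $U(x,n)$ be the event that $B(x,n)$ has exactly one cluster of diameter at least $n/100$, and that this cluster meets every cube of side at least $n/20$ contained in $B(x,n)$.

\begin{proposition}\label{prop:known}
For every $p>p_c$ and $\eta>0$, the following hold.
\begin{enumerate}
\item[(a)] $\P(o\in W_n\setminus\cc)\le Ce^{-cn}$.
\item[(b)] $\P(U(x,n)^c)\le Ce^{-cn}$.
\item[(c)] With probability at least $1-Ce^{-cn^{d-1}}$, some cluster of $B(n)$ has at least $(\theta-\eta)|B(n)|$ vertices.
\item[(d)] $\P(|\cc\cap B(n)|<\frac\theta2|B(n)|)\le Ce^{-cn^{d-1}}$.
\item[(e)] The probability $\theta_+$ that $o$ is joined to infinity in $\{x_1\ge0\}$ is positive.
\end{enumerate}
\end{proposition}

For (a) and (e), see \cite[Sections 8.4--8.5 and 7.3]{Gri}. Parts (b) and (c) come from \cite[Theorems 4 and 5]{PP} and \cite{Pis}; for (b) one applies these to the box and to its subcubes. Part (d) follows from (c) and the bound $Ce^{-cm^{(d-1)/d}}$ on the probability that $o$ lies in a finite cluster with at least $m$ vertices \cite{KZ}, \cite[Section 8.6]{Gri}.

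\subsection{Density of clusters}
The next lemma uses both tails of the density to control all macroscopic cuts at once.

\begin{lemma}\label{lem:cut}
For every $\eta>0$ there is an event, determined by the edges of $B(5r)$ and of probability at least $1-Ce^{-cr^{d-1}}$, on which the following holds. Whenever $\cc\cap B(4r)$ is split into two sets with at least $\eta r^d$ vertices each, at least $cr^{d-1}$ open edges join the two sets.
\end{lemma}

\begin{proof}
Let $\eta':=\eta/(5\cdot9^d)$ and $B:=B(4r)$. Since $\theta$ is continuous above $p_c$ \cite[Theorem 8.8]{Gri}, we can fix $p'\in(p_c,p)$ with $\theta(p')\ge\theta-\eta'$. Let $F$ be the increasing event that $B$ has a cluster with at least $(\theta-2\eta')|B|$ vertices. By the sprinkling inequality \cite[Theorem 2.45]{Gri} and Proposition \ref{prop:known}(c) at $p'$,
\[
\P(F\text{ can be destroyed by closing at most }j\text{ edges})\le\Big(\frac p{p-p'}\Big)^jCe^{-cr^{d-1}}.
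\]
This is at most $Ce^{-cr^{d-1}/2}$ for $j=\lfloor c'r^{d-1}\rfloor$ with $c'$ small.

Next fix $m$ with $\P(o\in W_m)\le\theta+\eta'$. The indicators of $\{x\in W_m\}$ are independent within each residue class modulo $2m+1$. Hence Hoeffding's inequality gives $|W_m\cap B|\le(\theta+2\eta')|B|$ with probability at least $1-Ce^{-cr^d}$.

Assume that both good events occur and that at most $j$ open edges join the two sets. After these edges are closed, $B$ still has a cluster $D$ with at least $(\theta-2\eta')|B|$ vertices. For large $r$ we have $D\subseteq W_m$. So $D$ omits at most $4\eta'|B|<\eta r^d$ vertices of $\cc\cap B$, and therefore meets both sets. Then $D\subseteq\cc$, and $D$ contains a remaining open edge between the sets. This is a contradiction.
\end{proof}

\subsection{Isoperimetry on most spheres}
Given an integer $r$ and $\kappa>0$, call $x\in B(4r)$ \emph{regular} if
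\begin{equation}\label{iso}
|\partial A|\ge\kappa|A|^{(d-1)/d}
\end{equation}
for every set $A$ that is connected by open edges and satisfies $x\in A\subseteq B(4r)$ and $|A|\ge r^{1/2}$. Call an integer $j\in[0,4r]$ \emph{regular} if all vertices of $\partial B(j)$ are regular.

\begin{proposition}\label{prop:spheres}
There is $\kappa\in(0,1)$ such that, with probability at least $1-Ce^{-cr}$, at most $r/4$ integers in $[0,4r]$ are not regular.
\end{proposition}

\begin{proof}
Let $N$ be a large constant and take $r$ large in terms of $N$. Call $z\in\Z^d$ \emph{good} if $U(Nz,10N)$ occurs, and \emph{bad} otherwise.

\textbf{Step 1. A violation of \eqref{iso} produces a bad contour.}
Let $A$ be as above, and let $\hat A$ be the set of $z$ for which $Nz+[0,N)^d$ meets $A$. Let $\Gamma$ be the set of sites of $\hat A$ adjacent to the infinite component of $\Z^d\setminus\hat A$. This set is $*$-connected \cite[Lemma 2.1]{DP}. It contains the two extreme points of $\hat A$ on each coordinate line that meets $\hat A$. Hence every site of $\hat A$ is within distance $|\Gamma|-1$ of every site of $\Gamma$. Also, the Loomis--Whitney inequality gives
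\[
|\Gamma|\ge|\hat A|^{(d-1)/d}\ge N^{1-d}|A|^{(d-1)/d}\ge N^{1-d}r^{1/4}.
\]

Suppose that $z\in\Gamma$ is good, and let $z'\notin\hat A$ be a neighbor of $z$. The set $A$ is not contained in $B(Nz,10N)$, so it meets the large cluster of that box. This cluster also meets $Nz'+[0,N)^d$, which is disjoint from $A$. Therefore the box contains an edge of $\partial A$. An edge lies in at most $21^d$ such boxes. So if at least half of $\Gamma$ is good, then \eqref{iso} holds with $\kappa:=N^{1-d}/(2\cdot21^d)$.

\textbf{Step 2. The bad contours have small total size.}
Consider the contours $\Gamma$ of all the sets $A$ that violate \eqref{iso}. Go through them in decreasing order of size, and keep a contour if it is disjoint from those already kept. Denote the kept contours by $\Gamma_i$, and fix $w_i\in\Gamma_i$. Every contour meets a kept contour that is at least as large. So every irregular vertex is within distance $2N|\Gamma_i|$ of $Nw_i$ for some $i$. The number of irregular integers is thus at most $5N|S|$, where $S:=\bigcup_i\Gamma_i$.

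Let $n:=|S|$. The set $S$ lies in $B(5r)$, has at most $N^{d-1}r^{-1/4}n$ $*$-components, and more than half of its sites are bad. By choosing a root and a lattice animal for each component, we see that for large $r$ there are at most $C_d^n$ possibilities for $S$, where $C_d$ depends only on $d$. Sites in one residue class modulo $21$ are independent. Hence more than half of a given set of size $n$ is bad with probability at most
\[
2^n\,\P(U(o,10N)^c)^{n/(2\cdot21^d)}.
\]
By Proposition \ref{prop:known}(b), we can fix $N$ so that this is at most $(eC_d)^{-n}$. Summing over $n\ge r/(20N)$ completes the proof.
\end{proof}

\section{Harmonic functions on the cluster}\label{sec:harm}

We use the maximum principle in the following form. If $u$ is harmonic in a box and $x\in\cc$ lies in the box, then some open path joins $x$ to the boundary of the box within $\{u\ge u(x)\}$. Otherwise the maximum of $u$ over the cluster of $x$ in this set would propagate to all of $\cc$.

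We also need Caccioppoli's inequality. Let $\eta$ be finitely supported. Suppose that, at every vertex of $\cc$ in the support of $\eta$, the function $w$ is harmonic, or nonnegative and subharmonic. Summation by parts against $\eta^2w$ gives
\begin{equation}\label{cacc}
\sum_{\{y,y'\}\subseteq\cc}a(\{y,y'\})\big(\eta w(y)-\eta w(y')\big)^2\le\sum_{\{y,y'\}\subseteq\cc}a(\{y,y'\})\,w(y)w(y')\big(\eta(y)-\eta(y')\big)^2.
\end{equation}
In particular, if $r\ge12$ and $u$ is harmonic in $B(4r/3)$, then
\begin{equation}\label{cacc2}
\|\nabla u\|_r\le Cr^{-1}\|u\|_{4r/3}.
\end{equation}

The main result of this section is the following.

\begin{proposition}[Oscillation of harmonic functions]\label{prop:osc}
For $x\in\Z^d$ and integers $r\ge1$, there are events $G(x,r)$, determined by the edges of $B(x,5r)$, with $\P(G(x,r)^c)\le Ce^{-cr}$ and the following property. On $G(x,r)$, every $u$ harmonic in $B(x,4r)$ satisfies
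\begin{equation}\label{osc}
\max_{\cc\cap B(x,r)}u^2\le Cr^{-d}\sum_{\cc\cap B(x,2r)}u^2,\qquad
\Big(\osc_{\cc\cap B(x,r)}u\Big)^2\le Cr^{2-d}\,\E(u;B(x,4r)).
\end{equation}
\end{proposition}

We may assume that $x=o$ and that $r$ is large. Let $G(o,r)$ be the intersection of the events in Proposition \ref{prop:spheres} and Lemma \ref{lem:cut}, with $\eta=\eta(\kappa,d)$ chosen below. For the rest of the section we work on this event, and $u$ is harmonic in $B(4r)$.

\begin{lemma}\label{lem:mean}
We have $\max_{\cc\cap B(r)}u\le Cr^{-d}\sum_{\cc\cap B(2r)}u_+$.
\end{lemma}

\begin{lemma}\label{lem:poinc}
If $m$ is a median of $u$ on $\cc\cap B(4r)$, then
\[
\sum_{\cc\cap B(2r)}(u-m)_+\le Cr^{1+d/2}\,\E(u;B(4r))^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
Lemma \ref{lem:mean} for $\pm u$ and the Cauchy--Schwarz inequality give the first bound. The two lemmas applied to $\pm(u-m)$ give the second.
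\end{proof}

\subsection{Proof of Lemma \ref{lem:mean}}
We start with a growth lemma at a regular vertex. Every set to which we apply \eqref{iso} contains that vertex, so nothing is required of the other vertices.

\begin{lemma}\label{lem:growth}
There is $\delta_0\in(0,1)$ with the following property. Let $x\in\cc$ be regular, $\rho\ge r^{2/3}$ and $B(x,\rho)\subseteq B(2r)$. If $u(x)=1$ and $u\le2$ on $\cc\cap B(x,\rho)$, then $u>1/2$ at no fewer than $\delta_0\rho^d$ vertices of $\cc\cap B(x,\rho)$.
\end{lemma}

\begin{proof}
For $j\ge0$, put $k_j:=1-2^{-j-1}$ and $s_j:=(1+2^{-j})\rho/2$. Let $A_j$ be the cluster of $x$ in $\{u>k_j\}\cap B(x,s_j)$. These sets decrease in $j$, and the maximum principle gives $|A_j|\ge\rho/2\ge r^{1/2}$.

Suppose that $2^j\le\rho^{1/2}$. The function $w:=(u-k_j)\mathbf 1_{A_j}$ takes values in $[0,2]$ and is subharmonic on $\cc\cap B(x,s_j-1)$. Choose a cutoff $0\le\eta\le1$ that equals $1$ on $B(x,s_{j+1})$, vanishes outside $B(x,s_j-1)$, and has increments at most $C2^j/\rho$. Let $f:=\eta w$. At most $2d|A_j|$ edges meet the support of $f$. Hence \eqref{cacc} and Cauchy--Schwarz give
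\[
\sum_{\{y,y'\}\text{ open}}|f(y)-f(y')|\le C2^j|A_j|/\rho .
\]
For $0<\tau<2^{-j-2}$, the cluster of $x$ in $\{f>\tau\}$ contains $A_{j+1}$ and satisfies \eqref{iso}. Integrating over $\tau$, we find that the same sum is at least $2^{-j-2}\kappa|A_{j+1}|^{(d-1)/d}$.

With $v_j:=|A_j|/\rho^d$ and $b:=d/(d-1)$, this means that $v_{j+1}\le(C4^jv_j)^b$. Therefore
\[
-\log v_j\ge b^j\Big(-\log v_0-C\sum_{i\ge0}(i+1)b^{-i}\Big).
\]
If $v_0<\delta_0$ with $\delta_0$ small enough, then $v_j\le\exp(-b^j)$. For some $j=O(\log\log\rho)$ this is less than $\rho^{-d}$, which contradicts $x\in A_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $S:=\sum_{\cc\cap B(2r)}u_+$ and $M:=\max_{\cc\cap B(r)}u$. Suppose that $M>\Lambda r^{-d}S$, where $\Lambda:=4(100d)^d/\delta_0$. Set
\[
J:=\lceil d\log_2r\rceil,\qquad\rho_j:=\Big\lceil\max\Big\{r^{2/3},\frac{2^{-j/d}r}{100d}\Big\}\Big\rceil .
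\]
For large $r$ we have $\sum_{j<J}\rho_j\le r/4$. Let $R_0$ be the first regular integer that is at least $r$, and let $R_{j+1}$ be the first one that is at least $R_j+\rho_j$. At most $r/4$ integers are skipped in total, so $R_J\le2r$.

Let $M_j:=\max_{\cc\cap B(R_j)}u$. By the maximum principle, it is attained at a vertex $x_j\in\partial B(R_j)$, and this vertex is regular. We claim that $M_j\ge2^jM$ for $j\le J$. If this holds for some $j<J$, then
\[
|\{u>M_j/2\}\cap B(2r)|\le2S/M_j\le2^{1-j}r^d/\Lambda<\delta_0\rho_j^d .
\]
Lemma \ref{lem:growth}, applied to $u/M_j$, shows that $u>2M_j$ somewhere in $B(x_j,\rho_j)\subseteq B(R_{j+1})$. This proves the claim. It gives $M_J\ge r^dM>S$, which is impossible.
\end{proof}

\subsection{Proof of Lemma \ref{lem:poinc}}
For $\tau\ge m$, let $S_\tau:=\{x\in\cc\cap B(4r):u(x)>\tau\}$. Let $b(\tau)$ be the number of edges of $\partial S_\tau$ contained in $B(4r)$. We show that
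\begin{equation}\label{level}
|S_\tau\cap B(2r)|\le Cr\,b(\tau).
\end{equation}
The lemma then follows by integration over $\tau$ and Cauchy--Schwarz.

Assume that $S_\tau$ meets $B(2r)$. For $3r\le j\le4r$, let $V_j$ be the union of those clusters of $S_\tau\cap B(j)$ that meet $B(2r)$, and put $v_j:=|V_j|$. By the maximum principle, each of these clusters reaches $\partial B(j)$. It therefore meets more than $r$ spheres, one of which is regular, and so it satisfies \eqref{iso}. Summing over the clusters gives $|\partial V_j|\ge\kappa v_j^{(d-1)/d}$.

For $j<4r$, an edge of $\partial V_j$ is either counted in $b(\tau)$ or ends in $V_{j+1}\cap\partial B(j+1)$. A vertex of $\partial B(j+1)$ has at most one neighbor in $B(j)$. Hence
\[
\kappa v_j^{(d-1)/d}\le b(\tau)+v_{j+1}-v_j .
\]
If $b(\tau)\ge\frac\kappa2v_{3r}^{(d-1)/d}$, then \eqref{level} holds because $v_{3r}\le(7r)^d$. Otherwise $v_{j+1}\ge v_j+\frac\kappa2v_j^{(d-1)/d}$ for all $3r\le j<4r$. Then $v_j^{1/d}$ increases by at least a constant at each step, so $|S_\tau|\ge\eta r^d$ for some $\eta=\eta(\kappa,d)>0$. Since $\tau\ge m$, the complement of $S_\tau$ in $\cc\cap B(4r)$ is at least as large. Lemma \ref{lem:cut} gives $b(\tau)\ge cr^{d-1}$, and \eqref{level} follows again.\qed

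\section{Large deviations for the homogenization error}\label{sec:hom}

\subsection{Lower bound}
\begin{proof}[Proof of \eqref{homlow}]
Close all edges of $B(8r)$ between the hyperplanes $\{x_1=0\}$ and $\{x_1=1\}$. This has probability at least $e^{-Cr^{d-1}}$. The function $u$ equal to $1$ on $\{x_1\ge1\}$ and to $-1$ on $\{x_1\le0\}$ is then harmonic in $B(8r)$.

Let $m:=\lfloor\beta r\rfloor$ and $B_\pm:=B(\pm2me_1,m)$. By the interior gradient estimate, we can fix $\beta>0$ so small that every $h$ in the definition of $\Err(r)$ oscillates by at most $1$ on $B(3m)$. Then $|u-h|\ge1/2$ throughout $\cc\cap B_+$ or throughout $\cc\cap B_-$.

Each vertex of $B_\pm$ is joined to infinity within its own half-space with probability at least $\theta_+$. So, with probability at least $\theta_+/2$, this happens for a proportion at least $\theta_+/2$ of the vertices of $B_+$, and likewise for $B_-$. These two events and the wall are independent. On their intersection, $\Err(r)>c$.
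\end{proof}

\subsection{Upper bound}
We prove a bound with a free parameter $K$, which will also be used in Section \ref{sec:scale}.

\begin{proposition}\label{prop:hom}
Let $0<\gamma\le1/(40d)$. For all large $r$ and $1\le K\le r^{d-1}$,
\[
\P\big(\Err(r)>C\e^{1/(2d+8)}\big)\le Ce^{-cK},\qquad\text{where }\ \e:=r^{-\gamma}+Kr^{9\gamma(d-2)-(d-1)}.
\]
\end{proposition}

\begin{proof}[Proof of \eqref{homup}]
Take $K=r^s$, and choose $\gamma$ so small that $9\gamma(d-2)+\gamma\le d-1-s$. Then $\e\le2r^{-\gamma}$, and any $\delta<\gamma/(2d+8)$ works.
\end{proof}

To prove Proposition \ref{prop:hom}, we introduce the scales
\[
R:=4r,\qquad n:=\lfloor R^\gamma\rfloor,\qquad\ell:=n^4,\qquad L:=n^9,\qquad t:=n^{16}.
\]
An \emph{$\ell$-cube} is a set $\ell w+[0,\ell)^d$ with $w\in\Z^d$, and we write $Q_z:=Lz+[0,L)^d$. Let $X$ be the continuous-time random walk that crosses an edge $e$ at rate $a(e)$, and let $P_x$ be its law started from $x$. Define
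\[
q(x,y):=P_x\big(X_t=y,\ \diam X[0,t]\le L\big).
\]
By time reversal, $q$ is symmetric. Also, $q(x,\cdot)$ is supported in $B(x,L)$ and depends only on the edges of $B(x,L+1)$.

Let $\sigma^2>0$ be the diffusivity of the walk on $\cc$. We call $z\in\Z^d$ \emph{diffusive} if the following two conditions hold. First, every $\ell$-cube $\square\subseteq Lz+[-L,L)^d$ satisfies
\begin{equation}\label{dens}
\big||W_L\cap\square|-\theta\ell^d\big|\le n^{-2}\ell^d .
\end{equation}
Second, every $x\in W_L\cap B(Lz,2L)$ satisfies
\begin{equation}\label{mom}
\Big|\sum_vq(x,x+v)v\Big|\le C_1n^6,\quad
\Big|\sum_vq(x,x+v)\,v\otimes v-\sigma^2tI\Big|\le C_1n^{14},\quad
\sum_vq(x,x+v)|v|^3\le C_1n^{24}.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:walk}
For every environment and every $x$, we have $P_x(\diam X[0,t]>L)\le Ce^{-cn}$. Moreover, for a suitable constant $C_1$, a site fails to be diffusive with probability at most $Ce^{-n^c}$.
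\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Since $\Err(r)\le C$ always, we may assume that $\e$ is smaller than any given constant. Our choice of scales gives
\begin{equation}\label{scales}
L^{2d}R^{-1/2}\le1/n\le C\e,\qquad L^{d-2}K\le C\e R^{d-1}.
\end{equation}

\textbf{Step 1. Counting bad boxes.}
Let $Z:=\{z:|Lz|_\infty\le R+2L\}$. Call $z$ \emph{sound} if both $G(Lz,3L)$ and $U(Lz,10L)$ occur. Soundness and diffusivity of $z$ depend only on the edges of $B(Lz,15L)$. So sites in one residue class modulo $31$ are independent. For $j\ge1$ and large $r$,
\[
\P(Z\text{ has at least }j\text{ unsound sites})\le\big(|Z|\,Ce^{-cL}\big)^{\lceil j/31^d\rceil}\le e^{-c'Lj}.
\]
The same argument applies to non-diffusive sites, by Lemma \ref{lem:walk}. Hence, with probability at least $1-Ce^{-cK}$, the set $Z$ has at most $K/L$ unsound sites and at most $K$ non-diffusive sites. We work on this event. Let $Y\subseteq Z$ be the set of sites of either kind, so that $|Y|\le2R^{d-1}$.

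\textbf{Step 2. Coarse versions of $u$.}
Let $u$ be harmonic in $B(2R)$ with $|u|\le1$. Put $E_z:=\E(u;B(Lz,12L))$. By \eqref{cacc2}, we have $\sum_{z\in Z}E_z\le CR^{d-2}$.

Let $c_z$ be the value of $u$ at some vertex of $\cc\cap Q_z$, or $0$ if there is no such vertex. We define two functions of a continuous variable. The function $\bar u$ equals $c_z$ on $Q_z$. On an $\ell$-cube $\square$, the function $\tilde u$ equals the average of $u$ over $\cc\cap\square$, or $\bar u$ if this set is empty. Let $\omega_z\le2$ be the supremum of $|u-c_z|$ on $\cc\cap B(Lz,3L)$ and of $|\bar u-c_z|$ and $|\tilde u-c_z|$ on $Lz+[-L,2L)^d$.

Suppose that $z$ is sound. If $\cc$ misses $B(Lz,3L)$, then $\omega_z=0$. Otherwise the large cluster in $U(Lz,10L)$ belongs to $\cc$. Then $\cc$ coincides with $W_L$ on $B(Lz,3L)$, and it meets $Q_{z'}$ whenever $|z'-z|_\infty\le1$. In both cases \eqref{osc} gives $L^{d-1}\omega_z\le CL^{d/2}E_z^{1/2}$. Using Cauchy--Schwarz and \eqref{scales}, we obtain
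\begin{align}
\sum_{z\in Z}L^{d-1}\omega_z&\le CL^{d/2}|Z|^{1/2}R^{d/2-1}+2L^{d-2}K\le CR^{d-1},\label{allsum}\\
\sum_{z\in Y}\big(L^{d-1}\omega_z+L^{2d}E_z^{1/2}\big)&\le CL^{2d}R^{d-3/2}+2L^{d-2}K\le C\e R^{d-1}.\label{badsum}
\end{align}

\textbf{Step 3. The function $\tilde u$ is almost weakly harmonic.}
For $\varphi\in C_c^\infty((-R,R)^d)$, put
\[
[\varphi]:=\|\nabla\varphi\|_\infty+R\|\nabla^2\varphi\|_\infty+R^2\|\nabla^3\varphi\|_\infty .
\]
We claim that
\begin{equation}\label{weak}
\Big|\int\tilde u\,\Delta\varphi\Big|\le C\e R^{d-1}[\varphi].
\end{equation}
Let $\eta_z(x)=\eta(x/L-z)$ be a smooth partition of unity, with $\eta$ supported in $(-1,1)^d$. Define
\begin{gather*}
F_z(x):=\sum_yq(x,y)\,(\varphi(y)-\varphi(x))\,\frac{\eta_z(x)+\eta_z(y)}2,\\
I_z:=\sum_{x\in\cc}(u(x)-c_z)F_z(x),\qquad J_z:=\int(\tilde u-c_z)\dv(\eta_z\nabla\varphi).
\end{gather*}
Then $\sum_{z\in Z}J_z=\int\tilde u\,\Delta\varphi$. The summand in $F_z$ is antisymmetric in $(x,y)$, so $\sum_{x\in\cc}F_z(x)=0$. Together with the symmetry of $q$, this gives
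\[
\sum_{z\in Z}I_z=\sum_{x\in\cc}\varphi(x)\sum_yq(x,y)(u(y)-u(x)).
\]
Apply optional stopping to $u(X)$ at the minimum of $t$ and the exit time of $B(x,L)$. By Lemma \ref{lem:walk}, the inner sum is $O(e^{-cn})$. Therefore
\begin{equation}\label{sumI}
\Big|\sum_{z\in Z}I_z\Big|\le CR^{d+1}e^{-cn}[\varphi]\le C\e R^{d-1}[\varphi].
\end{equation}

For every $z\in Z$ we have the rough bounds
\begin{equation}\label{rough}
|J_z|\le CL^{d-1}\omega_z[\varphi],\qquad|I_z|\le CL^{2d}E_z^{1/2}[\varphi].
\end{equation}
The first holds because $|\dv(\eta_z\nabla\varphi)|\le C[\varphi]/L$. For the second, use antisymmetry to replace $u(x)-c_z$ by $(u(x)-u(y))/2$. If $q(x,y)>0$, then an open path in $B(x,L)$ joins $x$ to $y$, so $|u(x)-u(y)|\le CL^{d/2}E_z^{1/2}$. Moreover $|\varphi(y)-\varphi(x)|\le CL[\varphi]$, and only $x\in B(Lz,2L)$ contributes.

Now let $z\in Z\setminus Y$. If $\cc$ misses $B(Lz,3L)$, then $I_z=J_z=0$. Otherwise \eqref{dens} and \eqref{mom} hold with $\cc$ in place of $W_L$. Fix $x\in\cc\cap B(Lz,2L)$ and consider
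\[
g(y):=(\varphi(y)-\varphi(x))(\eta_z(x)+\eta_z(y))/2 .
\]
We have $g(x)=0$ and $\Delta g(x)=\dv(\eta_z\nabla\varphi)(x)$. Also $|\nabla^ig|\le CL^{1-i}[\varphi]$ on $x+[-L,L]^d$ for $i=1,2,3$. Taylor's formula and \eqref{mom} yield
\[
F_z(x)=\frac{\sigma^2t}2\dv(\eta_z\nabla\varphi)(x)+O\big((n^6+n^{14}L^{-1}+n^{24}L^{-2})[\varphi]\big).
\]
The error is $O(t[\varphi]/(nL))$. On an $\ell$-cube $\square$ meeting the support of $\eta_z$, the function $\dv(\eta_z\nabla\varphi)$ varies by at most $C\ell[\varphi]/L^2$. By \eqref{dens},
\[
\sum_{x\in\cc\cap\square}(u(x)-c_z)=\theta\int_\square(\tilde u-c_z)+O(n^{-2}\ell^d\omega_z).
\]
Summing over the $\ell$-cubes, we get
\begin{equation}\label{fine}
\Big|\frac{I_z}t-\frac{\sigma^2\theta}2J_z\Big|\le\frac Cn\,L^{d-1}\omega_z[\varphi].
\end{equation}
We sum \eqref{fine} over $Z\setminus Y$ using \eqref{allsum}, and we sum \eqref{rough} over $Y$ using \eqref{badsum}. Together with \eqref{sumI}, this proves \eqref{weak}.

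\textbf{Step 4. Construction of $h$.}
By \eqref{allsum}, the total variation of $\bar u$ on $(-R,R)^d$ is at most $CR^{d-1}$, and
\begin{equation}\label{close}
\int_{(-R,R)^d}|\tilde u-\bar u|+\sum_{\cc\cap B(R)}|u-\bar u|\le CLR^{d-1}.
\end{equation}
Since $L/R\le C\e$, it follows that \eqref{weak} also holds for $\bar u$.

Let $\beta:=\e^{1/(d+4)}$, and let $v$ be the convolution of $\bar u$ with a standard mollifier of radius $\beta R$. On $\Omega:=(-2r,2r)^d$ we have
\[
|v|\le1,\qquad\int_\Omega|v-\bar u|\le C\beta R^d,\qquad|\Delta v|\le C\e\beta^{-d-3}R^{-2}=C\beta R^{-2}.
\]
The last bound is \eqref{weak} with the mollifier as test function. Let $h$ be harmonic in $\Omega$ and equal to $v$ on $\partial\Omega$. By the maximum principle, $|h|\le1$ and $|h-v|\le C\beta$. The function $\bar u$ is constant on unit lattice cubes, and $|\nabla h|\le C/R$ on $[-r-1,r+1]^d$. Hence \eqref{close} gives $\sum_{\cc\cap B(r)}|u-h|\le C\beta R^d$. As $|u-h|\le2$, we conclude that $\|u-h\|_r\le C\beta^{1/2}$.
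\end{proof}

\section{Large deviations for the minimal scale}\label{sec:scale}

We use the following consequence of \cite[Theorem 2]{AD}: almost surely,
\begin{equation}\label{dim}
\dim\A_k=\dim\Ab_k\qquad\text{for all }k\ge0.
\end{equation}
In particular, $\A_0$ consists of the constants.

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
Let $r$ and $M$ be integers, and put $R:=Mr$. Require that the edges of the segment from $-(R+1)e_1$ to $(R+1)e_1$ are open, and that all other edges meeting $\{je_1:|j|\le R\}$ are closed. Require also that $(R+1)e_1$ is joined to infinity in $\{x_1\ge R+1\}$. By independence, this event has probability at least $\theta_+e^{-CR}$, and on it the segment lies in $\cc$.

Define $u$ on the segment by $u(o)=0$ and
\[
u((j+1)e_1)-u(je_1)=1/a(\{je_1,(j+1)e_1\}),
\]
and set $u=0$ on the rest of $\cc\cap B(R)$. Then $u$ is harmonic in $B(R)$. Its increments along the segment lie in $[1,1/\lambda]$, so
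\[
\|\nabla u\|_r^2\ge r^{1-d},\quad\|\nabla u\|_R^2\le CR^{1-d},\quad\inf_{b\in\R}\|u-b\|_r^2\ge cr^{3-d},\quad\|u\|_R^2\le CR^{3-d}.
\]
If $r\ge\X$, then either of the two assumed properties forces $M^{d-1}\le C$. Fix $M$ large enough to violate this bound. Then our event implies $\X>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 4]
Let $\rho:=\lceil Mr^{1-\delta/2}\rceil$, which is at most $r$ for large $r$. Let $D$ be the set of vertices joined to $\partial B(\rho)$ inside $B(\rho)$. The mean of $|D|$ is at least $\theta|B(\rho)|$, so $|D|\ge\frac\theta2|B(\rho)|$ with probability at least $\theta/2$.

Require in addition that all edges within $\partial B(\rho)$ are open, that $\{\rho e_1,(\rho+1)e_1\}$ is the only open edge leaving $B(\rho)$, and that $(\rho+1)e_1$ is joined to infinity in $\{x_1\ge\rho+1\}$. By the Harris inequality and independence, all of this happens with probability at least $e^{-C\rho}$.

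On this event $D$ is a finite subset of $\cc$, attached to the rest of $\cc$ by one edge. So every $\psi\in\A_1$ is constant on $D$. Since $D$ occupies a fixed proportion of $B(\rho)$, we have $\sum_{x\in D}(x_1-b)^2\ge c\rho^4$ for all $b\in\R$. For $P(x)=x_1$ this gives
\[
\|\psi-P\|_r\ge c\rho^2/r\ge cM^2r^{-\delta}|P|_r .
\]
If $M$ is large, then (R1) fails at $r$, and hence $\X>r$.
\end{proof}

\subsection{Upper bounds}
For $\e\in(0,1]$, call an integer $r$ \emph{$\e$-good} if the following hold, where $C_2$ is a fixed constant:
\begin{itemize}
\item the events $G(o,r)$ and $G(o,8r)$ occur;
\item $\Err(r)\le C_2\e$;
\item $\cc$ has density at least $\theta/2$ in every box $B(x,\lceil\e r\rceil)\subseteq B(r)$.
\end{itemize}

\begin{proposition}\label{prop:det}
Let $\alpha'\in(0,1/2]$, $\e_*\in(0,1]$, and let $\X\ge12$ be an integer. Put $\e(r):=\e_*(\X/r)^{\alpha'}$. Suppose that \eqref{dim} holds and that every integer $r\ge\X$ is $\e(r)$-good. Then \textup{(R2)} and \textup{(R3)} hold, and \textup{(R1)} holds with $\e(r)$ in place of $r^{-\delta}$. The constants do not depend on $\X$ or $\e_*$.
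\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1 and 2]
Let $\gamma:=1/(40d)$ and $\alpha:=\gamma/(d(2d+8))$. For $r^{1/2}\le K\le r$, put $\e:=(K/r^{d-1})^\alpha$. We claim that, for a suitable $C_2$,
\begin{equation}\label{goodprob}
\P(r\text{ is not }\e\text{-good})\le Ce^{-cK}.
\end{equation}
The events $G$ are covered by Proposition \ref{prop:osc}. Since $r^{-d}\le K/r^{d-1}\le r^{2-d}$, we have
\[
r^{-\gamma}+Kr^{9\gamma(d-2)-(d-1)}\le2(K/r^{d-1})^{\gamma/d},
\]
so Proposition \ref{prop:hom} covers the bound on $\Err(r)$. Finally $(\e r)^{d-1}\ge K\ge r^{1/2}$, so Proposition \ref{prop:known}(d) and a union bound cover the density condition. This proves \eqref{goodprob}.

Suppose that $d\ge3$, and take $K=r$. Let $\X\ge12$ be the least integer such that every $r\ge\X$ is $r^{-\delta}$-good, where $\delta:=(d-2)\alpha$. By \eqref{goodprob}, we have $\P(\X>m)\le Ce^{-cm}$. Proposition \ref{prop:det} applies with $\alpha'=\delta$ and $\e_*=\X^{-\delta}$. This proves part 1 for $d\ge3$. For part 2 we may assume $s\ge1/2$, and the same argument applies with $K=r^s$ and $\delta:=(1-s)\alpha$.

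It remains to prove part 1 for $d=2$. Let $\X$ be the least integer $m\ge12$ such that every $r\ge m$ is $(m/r)^{\alpha/2}$-good. Taking $K=\sqrt{mr}$ in \eqref{goodprob}, we get
\[
\P(\X>m)\le\sum_{r\ge m}Ce^{-c\sqrt{mr}}\le Ce^{-cm}.
\]
Proposition \ref{prop:det} now applies with $\alpha'=\alpha/2$ and $\e_*=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}
Let $r\ge\X$ be an integer. By \eqref{osc} and the bound on $\Err(r)$, for each $w$ harmonic in $B(32r)$ there is a harmonic function $h$ on $(-2r,2r)^d$ with
\begin{equation}\label{approx}
|h|\le C\|w\|_{32r},\qquad\|w-h\|_r\le C\e(r)\|w\|_{32r}.
\end{equation}
Next, cover $[-r,r]^d$ with bounded overlap by the boxes in the density condition. This shows that every Lipschitz function $g$ on $[-r,r]^d$ satisfies
\begin{equation}\label{norms}
\Big(r^{-d}\int_{[-r,r]^d}g^2\Big)^{1/2}\le C\|g\|_r+C\e(r)\,r\,\|\nabla g\|_\infty .
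\end{equation}

Fix $k$. Write $P^{(m)}$ for the homogeneous part of degree $m$ of a polynomial $P$. If $r/\X$ exceeds a constant depending on $k$, then \eqref{norms} implies
\begin{equation}\label{poly}
\|P\|_r\asymp|P|_r\asymp\sum_mr^m|P^{(m)}|_1\qquad\text{for all }P\in\Ab_{k+1}.
\end{equation}
We use the radii $r_j:=\Lambda^jr_0$, where $\Lambda\ge64$ is a multiple of $32$ and $r_0$ is a multiple of $\X$. We choose first $\Lambda$ and then $r_0/\X$, both depending only on $k$ and the fixed constants. Put $\e_j:=\e(r_j)$. In Steps 1 and 2, the constants do not depend on $r_0$.

For $w$ harmonic in $B(r_J)$ and $0\le j\le J$, let $P_j\in\Ab_{k+1}$ be the best approximation of $w$ in $\|\cdot\|_{r_j}$. Set
\[
N_j:=\|w\|_{r_j},\qquad D_j:=\|w-P_j\|_{r_j},\qquad\pi w:=\sum_{m\le k}P_0^{(m)}.
\]
The map $\pi$ is linear and takes values in $\Ab_k$.

\textbf{Step 1. One-step improvement.}
Apply \eqref{approx} with $r=r_{j+1}/32$, and put $g:=h-P_{j+1}$. This function is harmonic and bounded by $CN_{j+1}$ on $(-2r,2r)^d$. By \eqref{norms} and the interior gradient estimate, its normalized $L^2$ norm on $[-r,r]^d$ is at most $C(D_{j+1}+\e_jN_{j+1})$. On $[-r_j,r_j]^d$, its Taylor polynomial of degree $k+1$ therefore approximates it to within
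\[
C\Lambda^{-k-2}(D_{j+1}+\e_jN_{j+1}),
\]
where $C$ does not depend on $\Lambda$. Also $\|w-h\|_{r_j}\le C\Lambda^{d/2}\e_jN_{j+1}$. We can thus fix $\Lambda$ so that
\begin{equation}\label{onestep}
D_j\le\Lambda^{-k-3/2}D_{j+1}+C\e_jN_{j+1}.
\end{equation}
By \eqref{poly}, we also have
\begin{equation}\label{incr}
r_j^m\,|P_{j+1}^{(m)}-P_j^{(m)}|_1\le C(D_j+D_{j+1}).
\end{equation}

\textbf{Step 2. Iteration.}
Put $A:=N_J/r_J^{k+1}$, $B:=|\pi w|_{r_0}/r_0^k$ and $m_j:=Ar_j^{k+1}+Br_j^k$. We claim that
\begin{equation}\label{iter}
N_j\le Cm_j,\qquad D_j\le Ar_j^{k+1}+C\e_jm_j\qquad(0\le j\le J).
\end{equation}
We may assume that $A>0$. Let $S:=\max_jN_j/m_j$. Since $m_{j+1}\le\Lambda^{k+1}m_j$, iterating \eqref{onestep} gives
\begin{equation}\label{Dj}
D_j\le Ar_j^{k+1}\Lambda^{-(J-j)/2}+CS\e_jm_j .
\end{equation}
Note that $\sum_j\e_j\le C\e_0$. For the top degree, we sum \eqref{incr} from $j$ to $J$ and use $|P_J^{(k+1)}|_1\le CA$. This gives
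\[
|P_j^{(k+1)}|_1\le CA+CS\e_0(A+B/r_j).
\]
For $m\le k$, we sum \eqref{incr} from $0$ to $j$ instead:
\[
r_j^m|P_j^{(m)}|_1\le CBr_j^k+C\sum_{i<j}(r_j/r_i)^k\big(Ar_i^{k+1}+S\e_im_i\big)\le Cm_j+CS\e_0m_j .
\]
Hence $N_j\le D_j+C|P_j|_{r_j}\le Cm_j+CS\e_0m_j$. If $r_0/\X$ is large enough that $C\e_0\le1/2$, we obtain $S\le C$. With \eqref{Dj}, this proves \eqref{iter}.

For $w\in\A_k$ we can let $J\to\infty$, and then $A\to0$. Therefore
\begin{equation}\label{entire}
N_j\le CBr_j^k,\qquad D_j\le C\e_jBr_j^k\qquad(j\ge0).
\end{equation}
In particular, $\pi$ is injective on $\A_k$. By \eqref{dim}, it is a bijection from $\A_k$ onto $\Ab_k$.

\textbf{Step 3. Proof of (R1).}
Let $P\in\Ab_k$ be homogeneous of degree $k$ with $|P|_1=1$. Let $w\in\A_k$ satisfy $\pi w=P$, so that $B=1$. By \eqref{incr} and \eqref{entire},
\[
|P_{j+1}^{(m)}-P_j^{(m)}|_1\le C\e_jr_j^{k-m}.
\]
We sum these increments in three cases.
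\begin{itemize}
\item For $m=k+1$, we have $P_j^{(k+1)}\to0$ by \eqref{entire}. Hence $|P_j^{(k+1)}|_1\le C\e_j/r_j$.
\item For $m=k$, the sequence has a limit $P_\infty$, and $|P_j^{(k)}-P_\infty|_1\le C\e_j$.
\item For $m<k$, we have $P_0^{(m)}=0$. Since $\alpha'\le1/2$, we get $|P_j^{(m)}|_1\le C\e_jr_j^{k-m}$.
\end{itemize}
It follows that $\|w-P_\infty\|_{r_j}\le C\e_jr_j^k$ and $|P_\infty-P|_1\le C\e_0$. When $r_0/\X$ is large, the linear map $P\mapsto P_\infty$ is within $1/2$ of the identity on homogeneous harmonic polynomials of degree $k$. It is then invertible, and we set $TP_\infty:=w$. This gives
\[
\|TP-P\|_r\le C\e(r)|P|_r
\]
for homogeneous $P$ of degree $k$ and $r=r_j$. The bound extends to every $r\ge\X$, because such an $r$ is within a bounded factor of some $r_j\ge r$.

We do this in each degree and extend $T$ linearly. The same bound then holds on $\Ab_k$, since $\sum_m|P^{(m)}|_r\le C|P|_r$. By \eqref{poly}, we have $\|TP\|_r\asymp|P|_r$ for $r\ge C\X$. So $T$ is injective, and by \eqref{dim} it is bijective. We also obtain
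\begin{equation}\label{doubling}
\|\psi\|_R\le C(R/r)^k\|\psi\|_r\qquad\text{for }\psi\in\A_k,\ R\ge r\ge C\X .
\end{equation}

\textbf{Step 4. Proof of (R2).}
Let $u$ be harmonic in $B(R)$. If $R/\X$ is bounded by a constant, then $\psi=0$ works. Otherwise choose $\psi\in\A_k$ with $\pi\psi=\pi u$. Apply \eqref{iter} to $w=u-\psi$, with $J$ the largest index such that $r_J\le R$. Here $B=0$, so
\[
\|u-\psi\|_r\le C(r/R)^{k+1}(\|u\|_R+\|\psi\|_R)\qquad(\X\le r\le R).
\]
Take $r=\beta R$ with $\beta$ a small constant, and use \eqref{doubling}. We get
\[
\|\psi\|_R\le C\beta^{-k-d/2}\|u\|_R+C\beta(\|u\|_R+\|\psi\|_R).
\]
Choosing $\beta$ with $C\beta\le1/2$ gives $\|\psi\|_R\le C\|u\|_R$, which proves (R2).

\textbf{Step 5. Proof of (R3).}
We may assume that $R\ge100r$. Let $R':=\lfloor R/4\rfloor$. By \eqref{osc} on $G(o,R')$, there is a constant $b$ with $\|u-b\|_{R'}\le CR\|\nabla u\|_R$. Apply (R2) with $k=0$ to $u-b$ in $B(R')$. This gives a constant $b'$ with $\|u-b'\|_{4r/3}\le Cr\|\nabla u\|_R$. Now \eqref{cacc2} yields (R3).\qed

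\section{Appendix}\label{sec:app}

We prove the two assertions of Lemma \ref{lem:walk}. Write $\mathsf p_s(x,y):=P_x(X_s=y)$.

\subsection{The exit estimate}
We use Davies's method \cite{Dav}. Let $0<\beta\le1$, and conjugate the generator by $e^{\beta|\cdot-x|_\infty}$. The quadratic form of the resulting operator on $\ell^2(\Z^d)$ is at most $2d(\cosh\beta-1)\|f\|_{\ell^2}^2$. Therefore
\[
\mathsf p_s(x,y)\le\exp(-\beta|x-y|_\infty+C\beta^2s).
\]
With $\beta=t^{-1/2}=n^{-8}$, this gives $P_x(|X_s-x|_\infty\ge L/4)\le Ce^{-cn}$ for all $x$ and all $s\le t$. By the strong Markov property, the probability of leaving $B(x,L/2)$ by time $t$ is at most twice this bound. This proves the first assertion.

\subsection{The probability of a diffusive site}
Let $g_t(v):=(2\pi\sigma^2t)^{-d/2}e^{-|v|^2/(2\sigma^2t)}$. We use \cite[Theorem 1]{DG} in the following form. There are random times $\mathcal T(x)$ with $\P(\mathcal T(x)\ge t)\le Ce^{-ct^c}$ such that, for $x,y\in\cc$ and $t\ge\max\{\mathcal T(x),|x-y|\}$,
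\begin{equation}\label{llt}
|\mathsf p_t(x,y)-\theta^{-1}g_t(y-x)|\le Ct^{-d/2-1/4}e^{-|x-y|^2/(Ct)}.
\end{equation}
With probability at least $1-Ce^{-n^c}$, the following three statements hold.
\begin{enumerate}
\item[(i)] $W_n=W_L=\cc$ on $B(Lz,5L)$.
\item[(ii)] Every $\ell$-cube $\square\subseteq Lz+[-4L,4L)^d$ satisfies $\big||W_n\cap\square|-\theta\ell^d\big|\le n^{-2}\ell^d$.
\item[(iii)] $\mathcal T(x)\le t$ for all $x\in B(Lz,2L)$.
\end{enumerate}
Statements (i) and (iii) follow from Proposition \ref{prop:known}(a), the tail of $\mathcal T$, and a union bound. For (ii), split $\square$ into residue classes modulo $2n+1$. Each class consists of at least $cn^{3d}$ independent indicators with mean $\theta+O(e^{-cn})$. Hoeffding's inequality bounds the probability of failure for one cube by $Cn^de^{-cn^{3d-4}}$.

Statements (i) and (ii) imply \eqref{dens}. To check \eqref{mom}, let $x\in W_L\cap B(Lz,2L)$, so that $x\in\cc$. Let $f$ be a monomial of degree $j\in\{1,2\}$, or $f(v)=|v|^3$ with $j=3$. The exit estimate gives $\sum_y|\mathsf p_t(x,y)-q(x,y)|\le Ce^{-cn}$. Hence, by \eqref{llt},
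\[
\sum_yq(x,y)f(y-x)=\theta^{-1}\sum_{y\in\cc\cap B(x,L)}g_t(y-x)f(y-x)+O(t^{j/2}n^{-4}).
\]
We compare the sum on the right with an integral, one $\ell$-cube at a time. The density error is $n^{-2}$, the relative mesh is $\ell/\sqrt t=n^{-4}$, and the Gaussian tail beyond distance $L=n\sqrt t$ is negligible. Therefore
\[
\sum_yq(x,y)f(y-x)=\int g_tf+O(t^{j/2}n^{-2}).
\]
For $j=1,2,3$, these are the three bounds in \eqref{mom}.\qed

\end{document}
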